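\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spr}{spr}

\title[Step-size barriers for general linear methods]
{Step-size barriers for bound-preserving general linear methods of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how far a multistep, multistage method can exceed the forward Euler step size and still keep numerical solutions bounded. For a zero-stable general linear method of order $p\ge2$ with $s$ stages, $m$ of them implicit, the ratio of the two step sizes is at most $\min\{s+\sqrt{sm},\,16s/p\}$. In particular the strong stability preserving coefficient is at most $2s$, a bound recently proved for Runge--Kutta methods and observed numerically for general linear methods. Our barriers allow negative coefficients, any number of steps and any constant in the bound on the solution. Beyond them the worst-case growth is exponential. The first barrier is sharp, and we identify the methods that attain it. The second is sharp up to an absolute factor for all $s$ and $p$. The proofs use a matrix version of the kernel recombination technique.
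\end{abstract}

\maketitle

\section{Introduction}

We study time discretizations of the initial value problem
\begin{equation}\label{ivp}
u'(t)=F(u(t)),\quad t>0,\qquad u(0)=u_0,
\end{equation}
in a normed space $X$, where for some $\tau_0>0$ the forward Euler step satisfies
\begin{equation}\label{FE}
\|v+\tau_0F(v)\|\le\|v\|,\qquad\forall\,v\in X.
\end{equation}
A typical case is $F(v)=Q(v)v$ with the maximum norm, where $I+\tau_0Q(v)$ is a stochastic matrix, that is, a nonnegative matrix with unit row sums. Upwind discretizations of transport and central differences for diffusion with a bounded mobility have this form. The strong stability preserving (SSP) coefficient $\cC$ of a method is the largest ratio $\tau/\tau_0$ for which the method is a convex combination of Euler steps obeying \eqref{FE}. Many useful methods, including the second-order backward differentiation formula (BDF2), have $\cC=0$. For them one asks only that the numerical solution stay below a fixed multiple of the starting data. This leads to the boundedness coefficient $\cB\ge\cC$.

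It has long been known that methods of order two or more cannot be unconditionally positive or contractive \cite{BC78,Sp83}, and much work has gone into finding the best possible step size. For implicit linear multistep methods Lenferink \cite{Le91} proved $\cC\le2$, and Hundsdorfer and Ruuth \cite{HR06} extended this to a setting with starting procedures. For Runge--Kutta methods with $s$ stages, the searches in \cite{FS08,KMG09} led to the conjecture $\cC\le2s$. Kocsis and N\'emeth \cite{KN14} proved it in the diagonally implicit case. Very recently Yu, Zhu and Weng \cite{YZW26} obtained the conjectured optimal values at orders two and three for all Runge--Kutta methods by means of phase-type distributions; see also Gottlieb et al. \cite{GGH26}. For linear autonomous problems, van de Griend and Kraaijevanger \cite{GK86} had conjectured the optimal value $s+\sqrt{sm}$ for second-order stability functions with numerator degree $s$ and denominator degree $m$. This was disproved by L\'oczi and Ketcheson \cite{LK14}.

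Less is known when several stages and several steps are combined. Ketcheson \cite{Ke09} proved $\cC\le s$ for a broad class of explicit general linear methods, and Bresten et al. \cite{BGG17} found the optimal second-order bound for explicit multistep Runge--Kutta methods. It is reported in \cite{GGH26} that $\cC\le2s$ holds in numerical optimization for all known general linear methods; see also \cite{Ke11}. If a method can be started and finished by second-order procedures with the same SSP coefficient, this bound follows from the Runge--Kutta case by merging many steps into one. We know of no proof in general, and the merging argument says nothing about $\cB$. Nor do we know of a bound for general linear methods that forces $\cC/s$ to tend to zero as the order grows.

Our starting point is the kernel recombination technique. Hou, Ju and Qiao \cite{HJQ23}, following \cite{LX16,LTZ20}, proved the maximum bound principle for a linear BDF2 scheme for the Allen--Cahn equation by passing to the variable $\phi^n-\eta\phi^{n-1}$. This trades a short formula with a negative coefficient for a long formula with a nonnegative kernel. Related rewritings are due to Hundsdorfer, Ruuth and Spiteri \cite{HRS03}, and they underlie the boundedness criteria of Hundsdorfer, Mozartova and Spijker \cite{HMS09,Sp13}. We replace $\eta$ by a matrix and use the technique to obtain necessary conditions. If a method is bounded, then part of its recombined kernel is a probability distribution on time delays. The order conditions fix moments of this distribution, and the moments limit the step size.

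Consider a zero-stable general linear method of order $p\ge2$. Let it have $s$ stages, $m$ nonzero diagonal coefficients, and $\nu$ distinct abscissae modulo one. We prove that
\begin{equation}\label{main}
\cC\le\cB\le\min\Big\{\,s+\sqrt{sm},\ \ 2\nu,\ \ \frac{4\nu}{\lceil p/4\rceil}\,\Big\}.
\end{equation}
Since $m,\nu\le s$, this gives the $2s$ bound for all general linear methods, for boundedness as well as for strong stability. The first bound is attained for all $1\le m\le s$. Thus the formula of van de Griend and Kraaijevanger, although false for linear autonomous problems, is the exact answer for nonlinear ones. We also show that there are explicit methods with $\cC\ge s/(2p)$. Hence the best step size per stage at order $p$ is comparable to $\tau_0/p$, however many stages, steps and implicit solves are used.

Section 2 introduces the methods and their recombined form. Section 3 shows that the recombined kernel has a nonnegative part unless solutions grow exponentially. The barriers \eqref{main} are proved in Section 4 and their sharpness in Section 5. Section 6 discusses the limits of the results.

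\section{General linear methods and their recombined kernels}

Throughout, $e$ is a vector of ones and $\spr$ is the spectral radius. Inequalities and absolute values of matrices are entrywise. Real matrices act in the obvious way on columns with entries in $X$.

\subsection{The methods and their order}

A general linear method with $s$ stages and $k$ inputs is given by real matrices $A=(a_{ij})$, $U$, $B$, $V$ and reads
\begin{equation}\label{glm}
Y^n=Uy^{n-1}+\tau AF^n,\qquad y^n=Vy^{n-1}+\tau BF^n,\qquad n\ge1,
\end{equation}
where $Y^n\in X^s$, $y^n\in X^k$ and $F^n_i=F(Y^n_i)$. We use the definition of order in \cite{Bu16}. A starting procedure is a map $S_\tau$ of the form
\begin{equation}\label{start}
\bar Y=eu_0+\tau\bar AF(\bar Y),\qquad S_\tau(u_0)=q_0u_0+\tau\bar BF(\bar Y),\qquad Uq_0=e,
\end{equation}
with any number of stages and coefficients of any sign. The method has order $p$ if, for some starting procedure and all smooth systems \eqref{ivp}, one step from $S_\tau(u(0))$ gives $S_\tau(u(\tau))+O(\tau^{p+1})$. This includes effective order.

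\emph{We always assume that the powers of $V$ are bounded (zero-stability) and that the method has order $p\ge2$.}

For $u'=\lambda u$, $u_0=1$ and $z=\tau\lambda$, the starting vector and the stages of the first step are
\[
q(z)=q_0+z\bar B(I-z\bar A)^{-1}e,\qquad \Phi(z)=(I-zA)^{-1}Uq(z).
\]
The order condition gives
\begin{equation}\label{linord}
(e^zI-V)q(z)=zB\Phi(z)+O(z^{p+1}).
\end{equation}
In particular $Vq_0=q_0$. We have $\Phi(0)=e$, and the abscissae are the entries of $c=\Phi'(0)=Ae+U\bar Be$. Set
\[
m=\#\{i:a_{ii}\ne0\},\qquad \nu=\#\{c_i \bmod 1: 1\le i\le s\}.
\]
The number $m$ is at most the number of implicit stages. We do not require $A$ to be triangular.

\subsection{Reformulation through kernel recombination}

Let $r>0$ be such that $I+rA$ is invertible, and put
\[
W=(I+rA)^{-1},\qquad H=V-rBWU,\qquad E^n=Y^n+\frac{\tau}{r}F^n .
\]
Substituting $\tau F^n=r(E^n-Y^n)$ shows that \eqref{glm} is equivalent to
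\begin{equation}\label{recomb}
Y^n=WUy^{n-1}+(I-W)E^n,\qquad y^n-Hy^{n-1}=rBWE^n .
\end{equation}
The quantity $y^n-Hy^{n-1}$ is the recombined variable, with $H$ in the place of $\eta$. Summing the second equation and inserting the result in the first yields
\begin{equation}\label{conv}
Y^n=\sum_{\ell=0}^{n-1}P_\ell E^{n-\ell}+WUH^{n-1}y^0,
\end{equation}
where the \emph{recombined kernel} consists of the $s\times s$ matrices
\[
P_0=I-W,\qquad P_\ell=rWUH^{\ell-1}BW,\quad \ell\ge1 .
\]
We write $P_\ell(i,j)$ for their entries. Define the rational matrix functions
\[
T(\xi)=A+U(\xi I-V)^{-1}B,\qquad \cP(\xi)=P_0+rWU(\xi I-H)^{-1}BW .
\]
Then $\cP(\xi)=\sum_\ell P_\ell\xi^{-\ell}$ for large $|\xi|$, and the Woodbury formula gives
\begin{equation}\label{wood}
(I-\cP(\xi))(I+rT(\xi))=I .
\end{equation}
By zero-stability, $(e^zI-V)^{-1}=O(1/z)$ as $z\downarrow0$. Hence \eqref{linord} and $\Phi=Uq+zA\Phi$ imply $\Phi(z)=zT(e^z)\Phi(z)+\epsilon(z)$ with $\epsilon(z)=O(z^p)$. Multiplying by $I-\cP(e^z)$ and using \eqref{wood}, we obtain
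\begin{equation}\label{disp}
\Big(I-\Big(1+\frac zr\Big)\cP(e^z)\Big)\Phi(z)=(I-\cP(e^z))\,\epsilon(z),\qquad \epsilon(z)=O(z^p),\quad z\downarrow0 .
\end{equation}

\begin{remark}
For BDF2 the eigenvalues of $H$ solve $(3+2r)\eta^2-4\eta+1=0$. At $r=1/2$ there is a double root $\eta=1/2$, and $P_\ell=(\ell+1)2^{-\ell-2}$. These values of $r$ and $\eta$ are the step-size constant and the recombination parameter of \cite{HJQ23} on uniform grids.
\end{remark}

\subsection{The step-size coefficients}

The SSP coefficient $\cC$ is the supremum of those $r$ for which \eqref{recomb} expresses each entry of $Y^n$ and $y^n$ as a convex combination of the entries of $y^{n-1}$ and $E^n$; see \cite{Sp07}.

We call $r>0$ \emph{admissible} if there is a constant $\mu$ with the following property. Let $X$ be any normed space, let $0<\tau\le r\tau_0$, and let $F^n_i=F_{n,i}(Y^n_i)$ with maps $F_{n,i}$ that satisfy \eqref{FE}. Then every solution of \eqref{glm} over any number of steps obeys
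\[
\|Y_i^n\|\le\mu\max_j\|y^0_j\| .
\]
The boundedness coefficient $\cB$ is the supremum of the admissible $r$. An empty supremum is zero. The maps may depend on the stage, as they do for nonautonomous problems; Remark \ref{auto} treats a single autonomous $F$.

We have $\cC\le\cB$. Indeed, if \eqref{recomb} consists of convex combinations, then $P_0$ is substochastic and $I-P_0$ is invertible, so $(I-P_0)^{-1}\ge0$. Also $\|E^n_i\|\le\|Y^n_i\|$ by \eqref{FE} and convexity. Taking norms in \eqref{recomb} then bounds all entries of $Y^n$ and $y^n$ by $\max_j\|y^{n-1}_j\|$.

If $r$ is admissible, then $I+rA$ is invertible. Otherwise $F(v)=-v/\tau_0$, $\tau=r\tau_0$ and $y^0=0$ would allow a nonzero $Y^1$.

\section{Positivity of the recombined kernel}

Fix $r>0$ with $I+rA$ invertible. Choose a minimal nonempty set $J\subset\{1,\dots,s\}$ such that
\begin{equation}\label{closed}
P_\ell(i,j)=0\qquad\text{for all } i\in J,\ j\notin J,\ \ell\ge0 .
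\end{equation}
Draw an edge from $i$ to $j$ when some $P_\ell(i,j)$ is nonzero. By minimality, each index in $J$ can be reached from each other one. Let $\Sigma_M$ be the $J\times J$ block of $\sum_{\ell=0}^M|P_\ell|$.

\begin{lemma}\label{pos}
Suppose that $\spr\Sigma_M\le1$ for all $M$. Then the following holds.
\begin{itemize}
\item[(P)] The numbers $P_\ell(i,j)$, $i,j\in J$, are nonnegative and decay geometrically in $\ell$. The $J\times J$ block of $\sum_\ell P_\ell$ is stochastic and has a stationary probability vector $\pi$ with positive entries.
\end{itemize}
\end{lemma}

\begin{proof}
Given $i,j\in J$, there are $n\ge0$ and $\gamma>0$ with $(\Sigma_M^n)_{ji}\ge\gamma$ for all large $M$. A diagonal entry of a nonnegative matrix is at most its spectral radius, so $\gamma(\Sigma_M)_{ij}\le(\Sigma_M^{n+1})_{ii}\le1$. Thus $\Sigma=\lim_M\Sigma_M$ is finite, and $\spr\Sigma\le1$.

The rational function $\cP_{JJ}$ is therefore bounded on $|\xi|>1$. It has no pole in $|\xi|\ge1$, and its coefficients decay geometrically. By \eqref{closed}, the rows of \eqref{disp} with index in $J$ involve only $\cP_{JJ}$. Letting $z\downarrow0$ in these rows gives $\cP_{JJ}(1)e=e$, and so $\Sigma e\ge e$.

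The matrix $\Sigma$ is irreducible. Let $\pi>0$ be its left Perron vector, with $\pi^Te=1$. Then $1\ge\spr\Sigma=\pi^T\Sigma e\ge1$, which forces $\Sigma e=e$. Hence
\[
\sum_{\ell,j}|P_\ell(i,j)|=1=\sum_{\ell,j}P_\ell(i,j),\qquad i\in J .
\]
So no term is negative, and $\cP_{JJ}(1)=\Sigma$.
\end{proof}

In the remaining case we build a problem that turns every sign in the kernel against the method. Constructions of this kind go back to \cite{Sp07,HMS09}.

\begin{lemma}\label{grow}
Suppose that $\varrho=\spr\Sigma_M>1$ for some $M\ge1$, and let $\tau=r\tau_0$. For each $N$ there are $u_0\in\R^{2Ns}$ with $\|u_0\|_\infty\le1$, matrices $Q_{n,i}$ with $I+\tau_0Q_{n,i}$ stochastic, and a solution of \eqref{glm} with $F^n_i=Q_{n,i}Y^n_i$ and $y^0=q_0u_0$, such that
\[
\max_i\|Y^N_i\|_\infty\ge\varrho^{N/M-1}.
\]
\end{lemma}

\begin{proof}
Index the stages of the first $N$ steps by $\alpha=(n,i)\in\Lambda$. For $y^0=q_0u_0$, formula \eqref{conv} has the form
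\begin{equation}\label{big}
Y_\alpha=\sum_{\beta\in\Lambda}\mathbf P_{\alpha\beta}E_\beta+\rho_\alpha u_0,
\end{equation}
where $\mathbf P$ is block lower triangular with blocks $P_\ell$, and $\rho_\alpha\in\R$. For $F=0$ all $Y_\alpha$ and $E_\alpha$ equal $u_0$, so $\mathbf Pe+\rho=e$. The monotone map $\Gamma(a)=|\mathbf P|a+|\rho|$ thus satisfies $\Gamma(e)\ge e$. Consequently each iterate $a=\Gamma^L(e)$ satisfies
\begin{equation}\label{subsol}
e\le a\le\Gamma(a).
\end{equation}
Let $\Sigma_Mv=\varrho v$ with $v\ge0$ and $\max_iv_i=1$. Induction on $L$ gives
\[
\Gamma^L(e)_{(n,i)}\ge\varrho^Lv_i,\qquad i\in J,\quad LM<n\le N .
\]
We take $L=\lceil N/M\rceil-1$ and $a=\Gamma^L(e)$.

Label the coordinates of $\R^{2Ns}$ by $(\alpha,\pm)$, and define
\[
u_0(\alpha,\pm)=\pm\sgn\rho_\alpha,\qquad E_\beta(\alpha,\pm)=\pm a_\beta\sgn\mathbf P_{\alpha\beta}.
\]
Define $Y^n$ and $y^n$ by \eqref{recomb}, so that \eqref{big} holds. Then $Y_\alpha(\alpha,\pm)=\pm\Gamma(a)_\alpha$. By \eqref{subsol}, every coordinate of $E_\alpha$ is a convex combination of these two coordinates of $Y_\alpha$. Hence $E_\alpha=K_\alpha Y_\alpha$ for a stochastic matrix $K_\alpha$. With $Q_\alpha=(K_\alpha-I)/\tau_0$ we have $E_\alpha=Y_\alpha+(\tau/r)Q_\alpha Y_\alpha$, so these vectors solve \eqref{glm}. Finally $\max_i\|Y_i^N\|_\infty\ge\max_ia_{(N,i)}\ge\varrho^L$.
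\end{proof}

The two lemmas together give the result of this section.

\begin{theorem}\label{dich}
If $I+rA$ is invertible, then either {\rm(P)} holds or the exponential growth of Lemma \ref{grow} occurs. In particular, {\rm(P)} holds for every admissible $r$.
\end{theorem}

The vector $q_0u_0$ is what \eqref{start} returns when the right-hand side vanishes during the start. So no choice of $\bar A$ and $\bar B$ prevents the growth.

\begin{remark}\label{auto}
Suppose that no two stages, in the same step or in different steps, are the same linear function of $y^0$ and the $F^n_i$. Then the growth also occurs for smooth autonomous problems. To see this, append one coordinate in which $y^0$ and the $F_\alpha$ take small generic values. The $Y_\alpha$ become pairwise distinct, and the matrices $K_\alpha$ still exist because $a\ge e$. Take smooth functions $0\le\omega_\alpha\le1$ with disjoint supports and $\omega_\alpha(Y_\alpha)=1$, and set $Q(v)=\sum_\alpha\omega_\alpha(v)Q_\alpha$. Then $I+\tau_0Q(v)$ is stochastic, and the same vectors solve \eqref{glm} for $F(v)=Q(v)v$. For such methods the barriers below therefore hold even if boundedness is required only for autonomous problems.
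\end{remark}

\section{The step-size barriers}

In this section $r$ is a number for which (P) holds. Stage $i$ uses the Euler value of stage $j$ from $\ell$ steps earlier with weight $P_\ell(i,j)$. In units of $\tau$, the time delay between the two stages is
\[
D=c_i-c_j+\ell .
\]
For a quantity $Z$ depending on $(i,j,\ell)$ we write
\[
\av{Z}_i=\sum_{j\in J}\sum_{\ell\ge0}P_\ell(i,j)Z,\qquad \av{Z}=\sum_{i\in J}\pi_i\av{Z}_i .
\]
Stationarity of $\pi$ means that
\begin{equation}\label{stat}
\av{x_j}=\av{x_i}\qquad\text{for every } x\in\R^J .
\end{equation}
We put $\pi_i=0$ for $i\notin J$. The set $\cT=\{c_j+n:j\in J,\ n\in\Z\}$ has at most $\nu$ points per unit period, and it contains $c_i$ and $c_i-D$.

Let $\chi_j(z)=e^{-c_jz}\Phi_j(z)=1+O(z^2)$. Multiplying row $i\in J$ of \eqref{disp} by $e^{-c_iz}/(1+z/r)$ gives
\begin{equation}\label{laplace}
\av{e^{-zD}\chi_j(z)}_i=\frac{\chi_i(z)}{1+z/r}+\delta_i(z),\qquad
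\delta_i(z)=O(z^p),\qquad \sum_{i\in J}\pi_i\delta_i(z)=O(z^{p+1}).
\end{equation}
The last estimate uses $\pi^T(I-\cP(e^z))=O(z)$. The left side of the identity is analytic near $z=0$ by the geometric decay in (P), so we may compare Taylor coefficients.

\subsection{The barrier at second order}

\begin{lemma}\label{mom2}
We have $\av{D}_i=1/r$ for each $i\in J$. Moreover $\av{\ell}=1/r$ and $\av{D^2}=2/r^2$.
\end{lemma}

\begin{proof}
The coefficient of $z$ in \eqref{laplace} gives the first identity, and \eqref{stat} then gives the second. Write $\chi_j=1+d_jz^2+O(z^3)$ and average \eqref{laplace} with the weights $\pi_i$. The coefficient of $z^2$ gives $\frac12\av{D^2}+\av{d_j}=\av{d_i}+r^{-2}$. Now use \eqref{stat}.
\end{proof}

The next lemma is a weighted relative of the variance inequality of Aldous and Shepp \cite{AS87} for phase-type distributions, and of Koza's inequality \cite{Ko02} for periodic hopping models. For the link between such distributions and Runge--Kutta methods, see \cite{YZW26}.

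\begin{lemma}\label{weights}
The stationary weights satisfy
\begin{equation}\label{pi2}
\sum_i\pi_i^2\le\sum_{i,l\,:\;c_i-c_l\in\Z}\pi_i\pi_l\le\frac2r .
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be the $1$-periodic function with $g(t)=t(1-t)$ on $[0,1]$, and let $g'_-$ be its left derivative. Then $g'_-(t)=-1$ for $t\in\Z$, and $g'_-(-t)=-g'_-(t)$ for $t\notin\Z$. The function $t^2+g(t)$ is the piecewise linear interpolant of $t^2$ at the integers. It is convex and lies above its left tangents, so for all real $t$ and $D$,
\begin{equation}\label{convex}
D^2+g(t-D)-g(t)+g'_-(t)D\ge0 .
\end{equation}
Equality holds exactly when $\lceil t\rceil-1\le t-D\le\lceil t\rceil$.

Fix $l\in J$ and take $t=c_i-c_l$. Then $g(t-D)=g(c_j-c_l)$, so the two terms containing $g$ have the same average by \eqref{stat}. Averaging \eqref{convex} and using Lemma \ref{mom2}, we find
\[
\frac2{r^2}+\frac1r\sum_i\pi_i\,g'_-(c_i-c_l)\ge0 .
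\]
Multiply by $\pi_l$ and sum over $l$. The pairs $(i,l)$ and $(l,i)$ cancel unless $c_i-c_l\in\Z$. This proves the second inequality in \eqref{pi2}, and the first is obvious.
\end{proof}

\begin{lemma}\label{diag}
For each $i\in J$ we have $r\pi_i\le1+ra_{ii}$.
\end{lemma}

\begin{proof}
By \eqref{closed}, the invertible matrix $I-P_0=W$ is block triangular. Hence $G=(I+rA)_{JJ}$ is the inverse of $(I-P_0)_{JJ}$. We now restrict all matrices to $J$. Since $P_0$ is substochastic and does not have the eigenvalue $1$, we have $G=\sum_{n\ge0}P_0^n$. So $G_{ji}$ is the expected number of visits to $i$ by the killed Markov chain $P_0$ started at $j$. It equals $G_{ii}$ times the probability of reaching $i$, and thus $G_{ji}\le G_{ii}$.

Let $\beta^T=\pi^T\sum_{\ell\ge1}P_\ell\ge0$. Stationarity gives $\pi^T(I-P_0)=\beta^T$, and Lemma \ref{mom2} gives $\beta^Te\le\av{\ell}=1/r$. Therefore $\pi_i=\sum_j\beta_jG_{ji}\le G_{ii}/r$.
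\end{proof}

\begin{theorem}\label{th2}
If {\rm(P)} holds, then $r\le2\nu$ and $r\le s+\sqrt{sm}$. Consequently every zero-stable general linear method of order at least two satisfies
\[
\cC\le\cB\le\min\{2\nu,\ s+\sqrt{sm}\}\le2s .
\]
\end{theorem}

\begin{proof}
Group the $\pi_i$ according to $c_i\bmod1$. The middle sum in \eqref{pi2} is then the sum of the squares of $\nu$ numbers that add up to one. It is at least $1/\nu$, which gives $r\le2\nu$.

Next put $w_i=r\pi_i$ for $1\le i\le s$. Then $\sum_iw_i=r$, and $\sum_iw_i^2\le2r$ by \eqref{pi2}. Thus $\sum_i(w_i-1)^2\le s$. If $a_{ii}=0$, then $w_i\le1$ by Lemma \ref{diag}. Hence
\begin{equation}\label{chain}
r-s=\sum_{i=1}^s(w_i-1)\le\sum_{a_{ii}\ne0}(w_i-1)
\le\Big(m\sum_{a_{ii}\ne0}(w_i-1)^2\Big)^{1/2}\le\sqrt{sm}.
\end{equation}
The statement about $\cB$ follows from Theorem \ref{dich}.
\end{proof}

\subsection{The barrier at high order}

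For Runge--Kutta methods, positive weights force the stage order to be about half the order \cite{Kr91}. We need a form of this fact that is valid for every starting procedure. It shows that in each row the scaled delay $rD$ has the first moments of the exponential distribution.

\begin{lemma}\label{momp}
For each $i\in J$ and each polynomial $f$ of degree at most $\lfloor(p-1)/2\rfloor$,
\begin{equation}\label{quad}
\av{f(rD)}_i=\int_0^\infty f(x)e^{-x}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We first find a vector $\zeta$ with
\begin{equation}\label{left}
\zeta^TV=\zeta^T,\qquad \zeta^TB=\pi^T .
\end{equation}
By (P) and \eqref{closed}, $\pi^T(I-\cP(\xi))=(\xi-1)b^T+O((\xi-1)^2)$ for some vector $b$. By zero-stability, $(\xi-1)(\xi I-V)^{-1}$ tends to a matrix $\Pi$ with $\Pi V=\Pi$ as $\xi\downarrow1$. Multiply \eqref{wood} by $\pi^T$ and let $\xi\downarrow1$. This gives $rb^TU\Pi B=\pi^T$, so $\zeta^T=rb^TU\Pi$ satisfies \eqref{left}.

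Now apply the order condition to the smooth autonomous system
\[
\theta'=1,\qquad u'=\ii u,\qquad v'=|u-e^{\ii\theta}|^2
\]
on $\R\times\mathbb C\times\R$, with the solution $(t,e^{\ii t},0)$. When the starting procedure is applied at this point, its $\theta$-stages are $te+\tau\bar Ae$ and its $u$-stages are $e^{\ii t}(I-\ii\tau\bar A)^{-1}e$. The values of $|u-e^{\ii\theta}|^2$ at these stages do not depend on $t$. Hence the $v$-component of $S_\tau(t,e^{\ii t},0)$ is a vector $\psi(\tau)$ independent of $t$.

In the step of \eqref{glm} that starts from $S_\tau(0,1,0)$, the $\theta$-stages are $\tau c$ and the $u$-stages are $\Phi(\ii\tau)$. The $v$-component of the order condition is therefore
\[
(V-I)\psi(\tau)+\tau B\Delta(\tau)=O(\tau^{p+1}),\qquad \Delta_j(\tau)=|\chi_j(\ii\tau)-1|^2 .
\]
Multiplying by $\zeta^T$ gives $\sum_{j\in J}\pi_j\Delta_j(\tau)=O(\tau^p)$. The weights are positive and the $\chi_j$ are analytic, so $\chi_j(z)=1+O(z^{\lceil p/2\rceil})$ for all $j\in J$. Now \eqref{laplace} becomes
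\[
\av{e^{-zD}}_i=(1+z/r)^{-1}+O(z^{\lceil p/2\rceil}).
\]
Thus $\av{(rD)^n}_i=n!$ for $n\le\lceil p/2\rceil-1=\lfloor(p-1)/2\rfloor$, which is \eqref{quad}.
\end{proof}

Let $L_n^{(\alpha)}$ be the Laguerre polynomials, which are orthogonal for the weight $x^\alpha e^{-x}$ on $(0,\infty)$.

\begin{theorem}\label{thp}
Let $p\ge5$ and $n=\lfloor(p-1)/4\rfloor$, and let $x_1$ be the smallest zero of $L_n^{(1)}$. If {\rm(P)} holds, then $r\le\nu x_1\le4\nu/(n+1)$. Consequently every zero-stable general linear method of order $p\ge2$ satisfies
\[
\cC\le\cB\le\frac{4\nu}{\lceil p/4\rceil}\le\frac{16s}{p}.
\]
\end{theorem}

\begin{proof}
Let $0<x_1<\dots<x_n$ be the zeros of $L=L_n^{(1)}$, and set
\[
f_1(x)=x\Big(\frac{L(x)}{x-x_1}\Big)^2,\qquad f_2(x)=(x-x_1)f_1(x).
\]
Both have degree at most $2n\le\lfloor(p-1)/2\rfloor$. By Lemma \ref{momp} and orthogonality,
\[
\av{f_1(rD)}_i>0,\qquad \av{f_2(rD)}_i=0,\qquad i\in J .
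\]
Suppose that row $i$ gives no weight to delays with $0<rD\le x_1$. Since $f_2\ge0$ outside $(0,x_1)$, all its weight must then lie where $rD\in\{0,x_2,\dots,x_n\}$. But $f_1$ vanishes at these points, a contradiction.

So each point of $\cT$ has another point of $\cT$ to its left at distance at most $x_1/r$. One period consists of at most $\nu$ gaps of total length one. Hence $1\le\nu x_1/r$.

To estimate $x_1$, use $L(x)/L(0)=\sum_{j=0}^n\binom nj(-x)^j/(j+1)!$. The first three elementary symmetric functions of the numbers $1/x_j$ are $n/2$, $n(n-1)/12$ and $n(n-1)(n-2)/144$. Newton's identities give
\[
\sum_jx_j^{-2}=\frac{n(n+2)}{12},\qquad \sum_jx_j^{-3}=\frac{n(n+1)(n+2)}{48}.
\]
The ratio of these sums is at least $x_1$, which gives the classical bound $x_1\le4/(n+1)$.

Since $n+1=\lceil p/4\rceil$, the last assertion follows from Theorem \ref{dich} when $p\ge5$. For $2\le p\le4$ it follows from Theorem \ref{th2}.
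\end{proof}

For example, every method of order at least nine has $\cB\le(3-\sqrt3)s$.

\begin{corollary}
If $\tau/\tau_0$ exceeds the right-hand side of \eqref{main}, then the conclusion of Lemma \ref{grow} holds for some $\varrho>1$ and $M\ge1$.
\end{corollary}

\begin{proof}
Choose $r$ strictly between the two numbers, with $I+rA$ invertible. By Theorems \ref{th2} and \ref{thp}, property (P) fails for $r$. So Lemma \ref{grow} applies with $\tau/r>\tau_0$ in place of $\tau_0$. If $I+(\tau/r)Q$ is stochastic, then so is $I+\tau_0Q$.
\end{proof}

\section{Sharpness of the barriers}

\subsection{The extremal methods of second order}

Let $1\le m\le s$, $r=s+\sqrt{sm}$ and $\sigma=\sqrt{s/m}$. Take $\sigma_i=\sigma$ for $m$ of the indices $1,\dots,s$, and $\sigma_i=0$ for the others. Consider the Runge--Kutta method
\begin{equation}\label{ext}
E_0=u^{n-1},\qquad Y_i=E_{i-1}+\sigma_i\frac\tau rF(Y_i),\qquad E_i=Y_i+\frac\tau rF(Y_i),\qquad u^n=E_s .
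\end{equation}
For $m=s$ it consists of $s$ steps of the implicit midpoint rule.

\begin{theorem}\label{rigid}
The method \eqref{ext} has order two and $\cC=\cB=s+\sqrt{sm}$. Conversely, suppose that $m\ge1$ and that $r=s+\sqrt{sm}$ is admissible for a zero-stable general linear method of order $p\ge2$. Then, after a renumbering of the stages, its recombined kernel is that of a method \eqref{ext}, and $p=2$.
\end{theorem}

\begin{proof}
The stability function of \eqref{ext} is $R(z)=(1+z/r)^s(1-\sigma z/r)^{-m}$. Since $s+m\sigma=r$ and $m\sigma^2=s$,
\begin{equation}\label{logR}
\log R(z)=z+\frac{s+m\sigma^3}{3r^3}z^3+O(z^4).
\end{equation}
The Runge--Kutta conditions up to order two involve only $R$, so the order is two. Moreover
\begin{equation}\label{extker}
Y_i=\frac{1}{1+\sigma_i}E_{i-1}+\frac{\sigma_i}{1+\sigma_i}E_i ,
\end{equation}
so $\cC\ge r$. As $a_{ii}=\sigma_i/r$, Theorem \ref{th2} gives $\cC=\cB=r$.

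For the converse, equality holds throughout \eqref{chain}. Thus $w_i=1$ if $a_{ii}=0$, and $w_i=1+\sigma$ otherwise. In particular $J$ contains all stages and $\sum_i w_i^2=2r$. So both inequalities in \eqref{pi2} are equalities. The first shows that the $c_i$ are distinct modulo one. The second shows that \eqref{convex} is an equality at $t=c_i-c_l$, for every $l$, whenever $P_\ell(i,j)>0$.

Let $h_i$ be the distance from $c_i$ to the preceding point of $\cT$, and let $i^-$ be the stage to which that point belongs. Equality in \eqref{convex} gives $D\ge0$ when $l=i$, and $D\le h_i$ when $l=i^-$. Since $c_i-D\in\cT$, row $i$ uses only the delays $0$ and $h_i$. The delay $0$ means $j=i$ and $\ell=0$. By Lemma \ref{mom2}, the delay $h_i$ has weight $1/(rh_i)$.

The map $i\mapsto i^-$ is a cycle through all stages, so stationarity makes $\pi_i/h_i$ independent of $i$. As $\sum_i h_i=1$, we get $h_i=\pi_i$, and the weight of the delay $h_i$ is $1/w_i$. Write $h_i=c_i-c_{i^-}+\ell_i$. The nonnegative integers $\ell_i$ add up to one. Number the stages in increasing time along the cycle, beginning with the one that has $\ell_i=1$. The kernel is then that of \eqref{extker} with $\sigma_i=w_i-1$.

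Finally let $N(z)=I-(1+z/r)\cP(e^z)$. We have $\det N(0)=0$ and $I-\cP(e^z)=N(z)+O(z)$. Multiplying \eqref{disp} by the adjugate of $N(z)$ therefore gives $\det N(z)=O(z^{p+1})$. For the kernel just found,
\[
\det N(z)\prod_iw_i=(1-\sigma z/r)^m\big(1-e^{-z}R(z)\big).
\]
By \eqref{logR} this has a zero of order exactly three at the origin, so $p=2$.
\end{proof}

\begin{remark}
For $m=0$ the bound $s$ is sharp as a supremum. There are explicit second-order $k$-step methods with $\cC=(k-2)/(k-1)$ \cite{Le89}, and one may take $s$ substeps of them.

The bound $2s$ also remains sharp as a supremum at order three, in contrast with the Runge--Kutta case \cite{YZW26}. Take $s$ substeps of the multistep method with the scalar kernel
\[
P_1=\frac{kr-2}{(k-1)r^2},\qquad P_k=\frac{2-r}{k(k-1)r^2},\qquad P_0=1-P_1-P_k,
\]
where $k\ge4$ and $r=(k+1+\sqrt{k^2-4k+1})/k$; compare \cite{Le91}. This kernel is nonnegative, it satisfies $\sum_\ell P_\ell(r\ell)^n=n!$ for $n\le3$, and $r\to2$ as $k\to\infty$.
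\end{remark}

\subsection{Methods of arbitrary order}

SSP linear multistep methods of every order are known to exist \cite{Sa86,NK15}. We follow the duality approach of N\'emeth and Ketcheson \cite{NK15}, and give a proof because we need the dependence on $p$.

\begin{lemma}\label{quadr}
Let $p\ge2$ and $h=1/(2p)$. There are $k$ and $P_1,\dots,P_k\ge0$ such that $\sum_{\ell=1}^kP_\ell(h\ell)^n=n!$ for $0\le n\le p$.
\end{lemma}

\begin{proof}
Otherwise the vector $(n!)_{n=0}^p$ lies outside the convex cone generated by the vectors $((h\ell)^n)_{n=0}^p$, $\ell\ge1$. By separation, there is then a polynomial $f\ne0$ of degree at most $p$ with
\begin{equation}\label{sep}
f(h\ell)\ge0\quad(\ell\ge1),\qquad \int_0^\infty f(x)e^{-x}\,dx\le0 .
\end{equation}
Its leading coefficient is positive. List its real zeros with multiplicity as $b_1\ge b_2\ge\cdots$. Then $f<0$ on each interval $(b_{2j},b_{2j-1})$, and also to the left of the last zero if the number of zeros is odd. These intervals contain no node $h\ell$. So if $b_{2j-1}>h$, then $b_{2j}$ exists and $b_{2j-1}-b_{2j}\le h$.

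Hence $f$ is a positive multiple of a product of linear factors $x-b$ with $b\le h$ and quadratic factors $(x-b)^2+d$ with $d\ge-h^2/4$. Each linear factor is $x-h$ plus a nonnegative constant. Each quadratic factor, and also $(x-h)^2$, is of the form $(x-a)(x+h-a)$ plus a nonnegative constant. Expanding the product shows that $f$ is a positive combination of polynomials of degree at most $p$ of the two types
\[
\varphi(x)\varphi(x+h),\qquad (x-h)\varphi(x)\varphi(x+h),
\]
with $\varphi$ real and nonzero. We show that both types have a positive integral against $e^{-x}$, which contradicts \eqref{sep}.

For $\alpha=0,1$ let $\|\cdot\|_\alpha$ be the $L^2$ norm with weight $x^\alpha e^{-x}$, and let $n=\deg\varphi\le p/2$. Recall that $(L_j^{(\alpha)})'=-\sum_{l<j}L_l^{(\alpha)}$ and $\|L_l^{(\alpha)}\|_\alpha^2=(l+1)^\alpha$. In the orthonormal Laguerre basis, differentiation is thus a strictly triangular matrix with entries of modulus at most one. On polynomials of degree at most $n$ its norm is at most $\sqrt{n(n+1)/2}\le n$. Since $hn\le1/4$, Taylor's formula gives
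\[
\|\varphi(\cdot+h)-\varphi\|_\alpha\le\kappa\|\varphi\|_\alpha,\qquad \kappa=e^{1/4}-1<\tfrac13 .
\]
So $I_\alpha=\int_0^\infty\varphi(x)\varphi(x+h)x^\alpha e^{-x}\,dx$ lies between $(1-\kappa)\|\varphi\|_\alpha^2$ and $(1+\kappa)\|\varphi\|_\alpha^2$. In particular $I_0>0$, which settles the first type.

For the second type $2n+1\le p$, and integration by parts gives
\[
\|\varphi\|_0^2=\int_0^\infty(\varphi^2-2\varphi\varphi')\,xe^{-x}\,dx\le(2n+1)\|\varphi\|_1^2\le p\|\varphi\|_1^2 .
\]
Hence $I_1-hI_0\ge\big(1-\kappa-\tfrac12(1+\kappa)\big)\|\varphi\|_1^2>0$.
\end{proof}

\begin{theorem}\label{two}
Let $\cC_{s,p}$ and $\cB_{s,p}$ be the suprema of $\cC$ and $\cB$ over all zero-stable general linear methods with $s$ stages and order $p$. For all $s\ge1$ and $p\ge2$,
\[
\frac{s}{2p}\le\cC_{s,p}\le\cB_{s,p}\le\frac{16s}{p}.
\]
The lower bound holds already for explicit methods.
\end{theorem}

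\begin{proof}
The upper bound is Theorem \ref{thp}. With $h$ and $P_\ell$ from Lemma \ref{quadr}, consider the explicit linear multistep method with step size $\tau/s$,
\[
u^n=\sum_{\ell=1}^kP_\ell E^{n-\ell},\qquad E^n=u^n+\frac{\tau}{sh}F(u^n).
\]
It has order $p$, because $(1+z/h)\sum_\ell P_\ell e^{-\ell z}=1+O(z^{p+1})$. Regard $s$ consecutive steps as one step of a general linear method whose inputs are the last $k$ values of $E$. Every stage and every output is a convex combination of inputs and Euler values with $r=sh$. The matrix $V$ is stochastic, so the method is zero-stable, and $\cC\ge sh=s/(2p)$.
\end{proof}

\section{Concluding remarks}

Kernel recombination is normally used to prove that a given scheme preserves a bound. We have used it to limit the step size of every general linear method. Extra steps, negative coefficients and special starting procedures cannot improve on repeated implicit midpoint steps. At high order, extra stages and implicit solves gain at most a constant factor per stage over explicit multistep methods. The bound $2\nu$ also shows that a predictor--corrector method with all stages at grid points has $\cB\le2$, however many corrections it makes.

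Two features of the setting are essential. First, the barriers concern nonlinear or nonautonomous problems; the bound $2s$ fails for linear autonomous ones \cite{LK14}. Second, the order refers to the quantities that are propagated. Two independent backward Euler runs with step sizes $\tau$ and $\tau/2$ are bounded for all $\tau$ and can be extrapolated to second order at the end, but as a general linear method they have order one.

We have not found the exact values of $\cC_{s,p}$ and $\cB_{s,p}$ for $p\ge4$. The constants in Theorem \ref{two} differ by a factor of $32$, and we do not know whether $\cC_{s,p}=\cB_{s,p}$ in that range.

\end{document}
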